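\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Pk}{\underline{\Prism}}
\newcommand{\Prel}{\underline{\Prism}^{\mathrm{rel}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\scp}{scp}
\DeclareMathOperator{\cofib}{cofib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
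\newtheorem{remark}[theorem]{Remark}

\title{Prismatic cohomology of $\delta$-pairs by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau, Krause, and Nikolaus extended prismatic cohomology, with its twists, filtrations, and Frobenius, to algebras over a $\delta$-ring. We give a simpler proof of their theorem. We define the theory by totalizing one explicit cosimplicial diagram of prismatic envelopes, and we deduce its properties from the relative theory of Bhatt and Scholze by a K\"unneth formula. The construction does not use the Cartier--Witt stack, the Sen operator, or the de Rham comparison.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to compute the syntomic cohomology of a ring such as $\Z/p^n$ is to descend along $\Z_p\to\Z_p[z]$. The rings $\Z_p[z_0,\dots,z_s]$ which appear are $\delta$-rings, and each of them can be completed to a prism in several ways, but the obvious choices are not respected by the cosimplicial maps. This calls for a form of prismatic cohomology which sees only the $\delta$-structure of the base.

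Let $(A,I)$ be a bounded prism and let $R$ be an $A/I$-algebra. The work of Bhatt and Scholze \cite{BS}, together with \cite{BL}, provides
\begin{enumerate}[label=(\alph*),noitemsep]
\item the Hodge--Tate towers $H^n\{j\}=\Prism^{[n]}_{R/A}\{j\}$ on twisted prismatic cohomology;
\item the Nygaard filtrations $N^n\{j\}=\mathrm{N}^{\geq n}\wh{\Prism}^{(1)}_{R/A}\{j\}$ on the completed Frobenius twists;
\item a $\varphi_A$-semilinear map $c\colon H^0\{j\}\to N^0\{j\}$;
\item an $A$-linear relative Frobenius $\varphi\colon N^n\{j\}\to H^{n-j}\{j\}$.
\end{enumerate}
Antieau, Krause, and Nikolaus \cite{AKN} call $(H,N,c,\varphi)$ the \emph{prismatic package}. It lives in an $\infty$-category $\C_A$, recalled in Definition~\ref{def:package}, which makes sense for every $\delta$-ring $A$.

\subsection{Results}

A \emph{$\delta$-pair} $(A,R)$ consists of a $\delta$-ring $A$ and a commutative $A$-algebra $R$. It is \emph{bounded} if both rings have bounded $p$-power torsion. It is \emph{quasisyntomic} if it is bounded and $L_{R/A}$ has $p$-complete Tor-amplitude in $[0,1]$. It is \emph{free} if $A=\Z\{x_1,\dots,x_a\}$ and $R=A[y_1,\dots,y_b]$. We prove the following theorem, whose restriction to bounded pairs is \cite[Thm.~1.2]{AKN}.

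\begin{theorem}\label{thm:main}
There is a functor $(A,R)\mapsto\Pk_{R/A}=(H,N,c,\varphi)\in\C_A$ on animated $\delta$-pairs with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item \emph{Localization and completion.} Let $(A,R)$ be a $\delta$-pair, let $\Sigma\subseteq A$ map to units of $R$, and let $K\subseteq\ker(A\to R)$ be a finitely generated ideal. The maps from $(A,R)$ to $(A[\Sigma^{-1}]^\wedge_p,R^\wedge_p)$ and to $(A^\wedge_{(p,K)},R^\wedge_p)$ induce equivalences on $\Pk$.
\item \emph{Relative comparison.} If $(A,I)$ is a bounded prism, $A$ has bounded $p$-power torsion, and $R$ is an animated $A/I$-algebra, then $\Pk_{R/A}$ is the package of Bhatt and Scholze, naturally in $(A,I,R)$.
\item \emph{Absolute comparison.} If $A=\Z_p$, or $A=W(k)$ for a perfect $\F_p$-algebra $k$, then $\Pk_{R/A}$ is naturally equivalent to the absolute prismatic cohomology of $R$ of Bhatt and Lurie, with its structures {\rm(a)--(d)}.
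\item \emph{Sifted colimits.} As a functor to $\C_\Z$, the package preserves sifted colimits and is left Kan extended from free pairs.
\item \emph{Descent in $R$.} On quasisyntomic pairs with fixed $A$, it satisfies descent for $p$-completely quasisyntomic covers of $R$.
\item \emph{Descent in $A$.} On quasisyntomic pairs with fixed $R$, it satisfies descent for $p$-completely quasismooth covers of $A$.
\item \emph{Base change.} For a map $A\to A'$ of $\delta$-rings, the terms $H$ and $N$ of $\Pk_{R\otimes_AA'/A'}$ are obtained from those of $\Pk_{R/A}$ by applying $-\otimes_AA'$ and completing at $p$ and along the filtration.
\item \emph{Relatively perfect maps.} If $A\to A'$ is a $p$-adically relatively perfect map of $\delta$-rings and $R$ is an $A'$-algebra, then $\Pk_{R/A}\simeq\Pk_{R/A'}$.
\end{enumerate}
On bounded pairs, properties {\rm(1), (2), (4), (6)} determine the functor up to natural equivalence.
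\end{theorem}

\subsection{Construction}

Suppose first that $R$ is a quasiregular quotient of $A/I$, for an ideal $I$ which makes a completion of $A$ into a prism. There is an initial prism $\Delta$ under the pair $(A,R)$, and the Nygaard-completed Frobenius twist is the closure of the subring $A\cdot\varphi_\Delta(\Delta)$ of $\Delta$. Neither description mentions $I$. So the package $E(A,R)$ of such a pair is functorial for all maps of $\delta$-pairs. For a quasisyntomic pair we may then put
\[
\Pk_{R/A}=\Tot E\bigl(A[z,\,x_r: r\in R]^{\otimes_A(\bullet+1)},\,R\bigr),\qquad z\mapsto p,\quad x_r\mapsto r.
\]

We prove two facts about this totalization, both modulo $p$. First, each Nygaard graded piece has a finite filtration whose quotients are derived differential forms of $R/A$ tensored with fixed perfect complexes. We never have to compute the cohomology of those complexes. Second, the graded ring of the Hodge--Tate tower is obtained from the graded ring of the Nygaard filtration by inverting one class. After left Kan extension, these facts give (1) and (4)--(8). For (2), we observe that if $A$ is a prism, then its ideal computes every term of the same cosimplicial object.

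\subsection{Earlier work}

The proof in \cite{AKN} builds the two halves of the package separately, following \cite{BL}. It obtains $H$ from a crystal on the Cartier--Witt stack and $N$ from a pullback square involving derived de Rham cohomology. It analyzes both with the Sen operator, and it proves (2) by reduction to perfect prisms and the absolute theory. Its authors point out that a definition by descent is possible, but they avoid it because of the difficulty of verifying the properties. Proposition~\ref{prop:structure} removes that difficulty. In our proof the absolute theory occurs only in part (3), whose statement refers to it. Lahoti and Manam \cite[\S1.1]{LM} have since defined a filtered prismatization of $\delta$-pairs and proved a stack-theoretic form of (3).

Several of our ingredients come from elsewhere. The category $\C_A$, the covers with $z\mapsto p$, and the use of the initial prism to prove uniqueness are from \cite[\S\S7--9]{AKN}. Descent in the variable $z$ goes back to Krause--Nikolaus \cite{KN} and Liu--Wang \cite{LW}. Descriptions of the Frobenius twist as a closure appear in \cite{LW} and, for regular quotients, in \cite[Thm.~9.6]{AKN}, where the result is attributed to \cite{BS}. We prove the version we need with a variant of the operation $\widetilde\delta$ of \cite[\S3]{AKN2}. The filtration in Proposition~\ref{prop:structure}(a) imitates the way \cite{BMS} deduces descent for $\mathrm{THH}$ from descent for Hochschild homology. For $A=\Z$, Proposition~\ref{prop:structure}(b) is due to Bhatt and Mathew \cite[\S2.1]{BM}.

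\paragraph{Outline.} Section~\ref{sec:package} defines packages and states what we use of the relative theory. Section~\ref{sec:nygaard} treats quasiregular pairs. Section~\ref{sec:cech} constructs $\Pk$ and proves (1) and (4)--(8). Section~\ref{sec:comparison} proves (2) and (3), and Section~\ref{sec:unique} proves uniqueness.

\paragraph{Background.} We assume the basic theory of prisms \cite{BS}, Breuil--Kisin twists \cite[\S2]{BL}, quasisyntomic rings \cite[\S4]{BMS}, and animated $\delta$-rings \cite[App.~A]{BL2}. No result of \cite{AKN} is used. We do not discuss the further results of that paper on stacks and filtered rings.

\paragraph{Notation.} Fix a prime $p$. Degrees are homological. Tensor products, completions, and the reduction $M/p$ are derived, while $M/pM$ is the ordinary quotient. A ring or module is \emph{bounded} if it is discrete with bounded $p$-power torsion. A prism $(A,I)$ is bounded if $A/I$ is. For a map $X=(A\to R)$ of animated rings we write
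\[
\Lambda^n(X)=\bigl({\textstyle\bigwedge^n_R}L_{R/A}\bigr)[-n]/p .
\]
This functor preserves sifted colimits in $X$ and commutes with base change in $A$. An animated $\delta$-pair is an animated $\delta$-ring with an animated algebra over it. The free pairs are compact projective generators of the $\infty$-category of these.

\section{The prismatic package}\label{sec:package}

A \emph{filtered graded ring} is a lax symmetric monoidal functor $(n,j)\mapsto H^n\{j\}$ from $(\Z,\geq)\times\Z$, or from $(\mathbf N,\geq)\times\Z$, to $\mathrm D(\Z)^\wedge_p$. We omit $\{j\}$ when $j=0$. A filtration is \emph{strict} if its terms are discrete and its transition maps are injective. For an $\mathbf N$-indexed filtration $N$, let $\scp(N)$ be the Day convolution of $N^{p\star}$ with the $p$-adic filtration of $\Z$. Explicitly,
\begin{equation}\label{eq:scp}
\scp(N)^n=\cofib\Bigl(\bigoplus_{a=1}^nN^{pa}\xrightarrow{\ p-\mathrm{can}\ }\bigoplus_{a=0}^nN^{pa}\Bigr),
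\end{equation}
where $\mathrm{can}$ lowers $a$ by one. In particular $\scp(N)^0=N^0$.

\begin{definition}[Packages, {\cite[\S8]{AKN}}]\label{def:package}
A \emph{package} consists of a complete $\Z$-filtered graded ring $H$, a complete $\mathbf N$-filtered graded ring $N$, and maps of $\mathbf N$-filtered graded rings
\[
c\colon H^n\{j\}\to\scp(N)^n\{j\},\qquad \varphi\colon N^n\{j\}\to H^{n-j}\{j\}.
\]
Packages form an $\infty$-category $\C=\C_\Z$. An animated $\delta$-ring $A$ defines a package $\underline A$, in which $H$ and $N$ are $A^\wedge_p$ with trivial filtration and grading, $c=\varphi_A$, and $\varphi=\mathrm{id}$. Put $\C_A=\C_{\underline A/}$. A functor with values in $\C_A$, for varying $A$, means a functor to $\C$ with a natural map from $\underline A$.
\end{definition}

\begin{lemma}\label{lem:package}
The functor $\scp$ is exact, preserves limits, and preserves completeness. If $N$ is strict, then the terms of $\scp(N)$ are discrete. The $\infty$-category $\C$ has limits and sifted colimits. The functors $\gr^nH\{j\}/p$ and $\gr^nN\{j\}/p$ preserve them and jointly detect equivalences.
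\end{lemma}

\begin{proof}
Formula \eqref{eq:scp} shows that $\scp$ is exact and preserves limits. If $N$ is strict, the map in \eqref{eq:scp} is injective, as one sees from the smallest index with a nonzero component. A complete filtration is a limit of finite extensions of filtrations with a single nonzero graded piece $M$. For such a filtration, $\scp$ is eventually the tower $\cdots\xrightarrow{p}M\xrightarrow{p}M$, whose limit vanishes because $M$ is $p$-complete. So $\scp$ preserves completeness.

Thus the sources and targets of $c$ and $\varphi$ are functors of $(H,N)$ with values in complete filtered graded rings. The sources preserve sifted colimits and the targets preserve limits. Hence both are computed in $\C$ on the underlying complete objects $H$ and $N$ (compare \cite[Prop.~II.1.5]{NS}), and the last assertions follow.
\end{proof}

Call a package \emph{strict} if $H$ and $N$ are. By the lemma, strict packages form an ordinary category, in which $c$, $\varphi$, and all morphisms are homomorphisms of ordinary bigraded rings.

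\begin{construction}[The package of a prism]\label{con:prism}
For a bounded prism $(A,I)$, define a strict package $P(A)$ by $H^n\{j\}=I^nA\{j\}$, $N^n\{j\}=I^{n-j}A\{j\}$, and $\varphi=\mathrm{id}$. In filtration degree zero, let $c$ be the Frobenius $\varphi_A\colon A\{j\}\to I^{-j}A\{j\}$, whose linearization is an isomorphism \cite[Rem.~2.5.9]{BL}.

The group $\scp(N)^1$ consists of symbols $[x,y]$ with $x\in I^p$ and $y\in A$, subject to $[px,0]=[0,x]$. For $x\in I$ put $c(x)=[x^p,\delta(x)]$, which lifts $\varphi_A(x)$. This is additive by the formula for $\delta(x+y)$. It is $\varphi_A$-semilinear because
\[
(ax)^p=\varphi_A(a)x^p-p\,\delta(a)x^p,\qquad\delta(ax)=\varphi_A(a)\delta(x)+\delta(a)x^p .
\]
Since $\bigoplus_{n\geq0}I^n=\mathrm{Sym}_A(I)$, these rules extend uniquely to the required map $c$.
\end{construction}

\begin{definition}[The relative package]
A \emph{prismatic triple} $(A,I,R)$ consists of a $\delta$-ring $A$, an invertible ideal $I$, and an animated algebra $R$ over $\ol A=A/I$, such that $\ol A$ is bounded and the $(p,I)$-completion $(\wh A,I\wh A)$ is a prism.

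Let $\Delta$ be the derived prismatic cohomology of $R^\wedge_p$ over $\wh A$, and let $\ol\Delta=\Delta\otimes_A\ol A$. Let $N^\star$ be the completed Nygaard filtration on the Frobenius twist of $\Delta$, an algebra over $I^\star\wh A$ \cite[\S5.1]{BL}. The package $\Prel(A,I,R)\in\C_A$ has
\[
H^n\{j\}=\Delta\otimes_{\wh A}I^n\wh A\{j\},\qquad N^n\{j\}=N^n\otimes_{\wh A}I^{-j}\wh A\{j\},
\]
and $\varphi$ is the relative Frobenius. As $H$ is a tensor product of algebras, the canonical map $\Delta\to N^0$ and the map $c$ of $P(\wh A)$ together define $c$. This is a functor of the triple, and $\Prel(A,I,\ol A)=P(\wh A)$.
\end{definition}

The canonical trivialization of $I^{-j}\wh A\{j\}$ modulo $I$ gives natural equivalences
\begin{equation}\label{eq:twist}
\gr^nN\{j\}\simeq\gr^nN,\qquad\gr^nH\{j\}\simeq\gr^{n+j}H.
\end{equation}
These will pass to every package that we construct. It will therefore be enough to study the graded rings
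\[
G=\gr N\{0\}/p\qquad\text{and}\qquad\ol G=\gr H\{0\}/p.
\]

\begin{theorem}[Bhatt--Scholze, Bhatt--Lurie]\label{thm:input}
The following hold naturally in a prismatic triple $(A,I,R)$.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item The $R$-algebra $\ol\Delta$ has an increasing multiplicative filtration $(\Fil_n)_{n\geq0}$, exhaustive after $p$-completion, with multiplicative equivalences $\gr_n\ol\Delta\{n\}\simeq(\bigwedge^nL_{R/\ol A})^\wedge_p[-n]$.
\item There is a natural map $(L_{R/A})^\wedge_p[-1]\to\ol\Delta\{1\}$ which identifies its source with $\Fil_1\ol\Delta\{1\}$. For $R=\ol A$ it comes from the usual equivalence $L_{\ol A/A}[-1]\simeq I/I^2$.
\item The map $\varphi\colon\gr^nN\to\ol\Delta\{n\}$ identifies $\gr^nN$ with $\Fil_n\ol\Delta\{n\}$.
\item If $R$ is bounded and $L_{R/\ol A}$ has $p$-complete Tor-amplitude in $[0,1]$, then $\Delta$ is the derived limit of the rings $C$, where $(C,IC)$ runs over the prismatic site of $R^\wedge_p$ relative to $\wh A$.
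\end{enumerate}
\end{theorem}

For (R1) see \cite[Thm.~6.3, Constr.~7.6]{BS} and \cite[Rem.~4.1.7]{BL}. For (R2) see \cite[Prop.~4.15]{BS} and \cite[\S3.2]{ALB}. For (R3) see \cite[\S15]{BS} and \cite[Prop.~5.1.1]{BL} with the remarks following it. Statement (R4) is \cite[Thm.~4.3.6]{BL}.

We also need descent for differential forms, with the base allowed to vary. The argument is that of \cite[Thm.~3.1]{BMS}; a stronger statement is in \cite[\S3]{AKN}.

\begin{lemma}[Descent for forms]\label{lem:forms}
Let $X=(A,R)\to(A^0,R^0)$ be a map of pairs of animated rings with \v Cech nerve $X^\bullet=(A^\bullet,R^\bullet)$. If $R/p\to R^0/p$ is faithfully flat, then $\Lambda^n(X)\simeq\Tot\Lambda^n(X^\bullet)$.
\end{lemma}

\begin{proof}
Reduce all rings modulo $p$. Let $M^\bullet$ be the cofiber of $L_{R/A}\otimes_RR^\bullet\to L_{R^\bullet/A^\bullet}$. Then $\bigwedge^nL_{R^\bullet/A^\bullet}$ has a finite filtration with quotients
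\[
C_b^\bullet={\textstyle\bigwedge^{n-b}_RL_{R/A}\otimes_R\bigwedge^b_{R^\bullet}M^\bullet},\qquad 0\leq b\leq n.
\]
Flat descent gives $\Tot C_0^\bullet=\bigwedge^nL_{R/A}$. The cotangent complex commutes with pushouts, so $(R^\bullet,M^\bullet)$ is the \v Cech nerve of $(R,0)\to(R^0,M^0)$ in rings equipped with a module. This map acquires a retraction after base change along $R\to R^0$. For $b>0$, the cosimplicial object $C_b^\bullet\otimes_RR^0$ is therefore split with limit zero. By faithful flatness each complex $\pi_qC_b^\bullet$ is acyclic. Hence $\Tot C_b^\bullet=\lim_q\Tot\tau_{\leq q}C_b^\bullet=0$.
\end{proof}

\section{The Nygaard filtration}\label{sec:nygaard}

In this section we show that the relative package of a quasiregular quotient depends only on the underlying $\delta$-pair.

\begin{definition}[Quasiregular pairs]
Let $(B,S)$ be a $\delta$-pair with $S$ bounded and $B\to S$ surjective. A \emph{chart} is an ideal $I\subseteq\ker(B\to S)$ such that $(B,I,S)$ is a prismatic triple and $L_{S/\ol B}[-1]$ is $p$-completely flat over $S$. The pair is \emph{quasiregular} if it has a chart. Maps of quasiregular pairs are arbitrary maps of $\delta$-pairs.
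\end{definition}

\begin{lemma}[The initial prism]\label{lem:initial}
Let $I$ be a chart of $(B,S)$. Then $\Prel(B,I,S)$ is strict, and $(\Delta,I\Delta)$ is initial among bounded prisms $(C,J)$ equipped with a map of $\delta$-pairs $(B,S)\to(C,C/J)$.
\end{lemma}

\begin{proof}
We have $(\bigwedge^nL_{S/\ol B})[-n]=\Gamma^n(L_{S/\ol B}[-1])$. By (R1), the modules $\Fil_n\ol\Delta$, $\ol\Delta$, and $\ol\Delta/\Fil_n$ are thus $p$-completely flat over $S$. They are $p$-complete, hence discrete and bounded \cite[Lem.~4.7]{BMS}. Completeness and (R3) now show that $H$ and $N$ are strict.

By (R4), the discrete ring $\Delta$ is the ordinary limit of the $\delta$-rings $C$ in the relative site. It is therefore a $\delta$-ring. So $(\Delta,I\Delta)$ is a bounded prism belonging to the site, and the projections $\pi_C\colon\Delta\to C$ are morphisms there. From $\pi_C\pi_\Delta=\pi_C$ for all $C$ we get $\pi_\Delta=\mathrm{id}$. Any morphism $f\colon\Delta\to C$ then satisfies $f=f\pi_\Delta=\pi_C$, so $\Delta$ is initial.

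Finally, a map $(B,S)\to(C,C/J)$ sends $I$ into $J$ and so extends uniquely to a map of prisms $\wh B\to C$. By rigidity \cite[Lem.~3.5]{BS} we have $J=IC$. The prisms in the statement are thus exactly the bounded objects of the relative site.
\end{proof}

The map of triples $(B,I,S)\to(\Delta,I\Delta,\ol\Delta)$ induces
\[
\iota\colon\Prel(B,I,S)\longrightarrow P(\Delta).
\]
It is an isomorphism on $H$, and on $N$ it is given by $\varphi$. By (R3) it is injective on $\gr N$. By completeness it identifies $N^0\{j\}$ with a subgroup of $I^{-j}\Delta\{j\}$, and $N^n\{j\}$ with $N^0\{j\}\cap I^{n-j}\Delta\{j\}$. The quotient filtration is then strict, so $\iota$ is also injective on $\scp(N)$ by Lemma~\ref{lem:package}. Hence $\iota$ identifies its source with a subpackage of $P(\Delta)$, which is determined by the subgroups $N^0\{j\}$.

\begin{proposition}[The Frobenius twist as a closure]\label{prop:closure}
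The subgroup $N^0\{j\}$ is the $(p,I)$-adic closure of the $B$-submodule of $I^{-j}\Delta\{j\}$ generated by $\varphi_\Delta(\Delta\{j\})$.
\end{proposition}

\begin{proof}
We may replace $(B,S)$ by $(\wh B,S^\wedge_p)$. We may also take $j=0$, since the general case is obtained by tensoring with the invertible $B$-module $I^{-j}B\{j\}$. Let $M=B\cdot\varphi_\Delta(\Delta)$. It is a $\delta$-subring of $\Delta$, and it lies in $N^0$ because $\iota$ commutes with $c$.

\emph{The subgroup $N^0$ is closed.} The quotient $\Delta/(N^0+I^n\Delta)$ is an iterated extension of the modules $(\ol\Delta/\Fil_m)\{m\}$ with $m<n$. It is thus $p$-complete and bounded, hence $p$-adically separated. So $N^0+I^n\Delta$ is closed. By completeness of $N$, the intersection of these subgroups is $N^0$.

\emph{The subring $M$ is dense in $N^0$.} Give $M$ the induced filtration. It suffices to show that $\gr M$ surjects onto $\gr N/p\gr N$. Let $D$ be the quotient of $\gr N$ by the ideal generated by the image of $I$ in weight one. Since $I$ maps into $M$, induction on the weight reduces us to showing that $\gr M\to D/pD$ is surjective. By (R1) and (R3), the ring $D/pD$ is the divided power algebra over $S/pS$ on the reduction of the conormal module of $\ol B\to S$. So we must reach the classes $\gamma_n(x)$ for $x\in\ker(B\to S)$.

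Choose a map of prisms $(B_0,I_0)\to(B,I)$ with $B_0/I_0$ $p$-torsion-free \cite[Prop.~2.4.1]{BL}, and extend it to the free $\delta$-algebra $B_0\{x\}$. By naturality in the triple, we may assume that $B$ is the completion of $B_0\{x\}$ and that $S=B/(I,x)$. Now $S$ is $p$-torsion-free, hence so are all the rings $\Delta/I^n\Delta$, and $D$ is a divided power algebra over $S$ on one generator. By (R2) and its naturality for $(B,S)\to(\Delta,\ol\Delta)$, the $S$-module $\gr^1N$ is generated by the image of $(I,x)$. So the class $e\in D^1$ of $x\in M\cap I\Delta$ is such a generator.

Let $f\in M\cap I^n\Delta$ with $n\geq1$. Write $f=\sum a_iy_i$ with $a_i\in I^n\subseteq B$ and $y_i\in\Delta$, and put
\[
f'=\sum\delta(a_i)\varphi_\Delta(y_i)-\delta(f)\in M.
\]
Expanding $\varphi_\Delta(f)=f^p+p\delta(f)$ gives
\[
pf'=f^p-\sum a_i^p\varphi_\Delta(y_i).
\]
The right side lies in $I^{pn}\Delta$, hence so does $f'$. The sum lies in $I^{pn}N^0$ and so vanishes in $D^{pn}$. Thus $[f']=[f]^p/p$ in $D$. Starting from $f=x$ and iterating, we obtain a unit multiple of $\gamma_{p^k}(e)$ for every $k$. These classes generate the $S$-algebra $D$.
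\end{proof}

\begin{corollary}[Independence of the chart]\label{cor:E}
There is a functor $(B,S)\mapsto E(B,S)\in\C_B$ on quasiregular pairs, with isomorphisms $E(B,S)\cong\Prel(B,I,S)$ for every chart $I$, natural in the triple. The isomorphisms \eqref{eq:twist} for $E$ are natural for all maps of pairs.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:initial}, the prism $\Delta$ is a functor of the pair. Let $E(B,S)\subseteq P(\Delta)$ be the image of $\iota$. By Proposition~\ref{prop:closure} it is independent of $I$ and preserved by maps of pairs. The isomorphisms \eqref{eq:twist} are restrictions of those for $P(\Delta)$.
\end{proof}

\section{The \v Cech complex}\label{sec:cech}

\begin{construction}\label{con:T}
Let $X=(A,R)$ be a quasisyntomic pair. Let $A[R]=A[x_r:r\in R]$, with $\delta(x_r)=0$, and map it to $R$ by $x_r\mapsto r$. Give $\Z[z]$ the $\delta$-structure with $\delta(z)=0$, and map it to $\Z$ by $z\mapsto p$. Let $Y^\bullet$ and $U^\bullet$ be the \v Cech nerves of
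\[
(A,R)\to(A[R],R)\qquad\text{and}\qquad(\Z,\Z)\to(\Z[z],\Z).
\]
Thus $U^s=(\Z[z_0,\dots,z_s],\Z)$. The coproduct $X^\bullet=Y^\bullet\otimes U^\bullet=(A^\bullet,R)$ is the \v Cech nerve of $(A,R)\to(A[R][z],R)$.

Each element $d_k=z_k-p$, for $0\leq k\leq s$, generates a chart of $U^s$ and of $Y^r\otimes U^s$. Indeed,
\begin{equation}\label{eq:delta}
\delta(d_k)\equiv p^{p-1}-1\pmod{d_k},
\end{equation}
so $d_k$ becomes distinguished after completion. In the case of $Y^r\otimes U^s$, the quotient $\ol B$ of the base by $d_k$ is a polynomial $A$-algebra, so it is bounded. The transitivity triangle shows that $L_{R/\ol B}$ has $p$-complete Tor-amplitude in $[0,1]$, and hence in $[1,1]$ because $\ol B\to R$ is surjective. The case of $U^s$ is the same. Using Corollary~\ref{cor:E}, we define
\[
T(X)=\Tot E(X^\bullet)\in\C_A.
\]
This is a functor of $X$, and it inherits \eqref{eq:twist}. Since the packages $E(X^s)$ are strict, $G^nT(X)$ is concentrated in degrees $\leq1$.
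\end{construction}

\begin{proposition}[The graded pieces]\label{prop:structure}
There are perfect complexes $K^m\in\mathrm D(\F_p)$ and a class $\theta\in\pi_0G^pT(\Z,\Z)$ such that the following hold for every quasisyntomic pair $X=(A,R)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The $A$-module $G^nT(X)$ has a finite filtration, natural in $X$, with quotients
\[
K^m\otimes_{\F_p}\Lambda^{n-m}(X),\qquad0\leq m\leq n.
\]
\item The map $\varphi$ induces an equivalence $GT(X)[\theta^{-1}]\simeq\ol GT(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a quasiregular pair $(B,S)$ abbreviate $GE(B,S)$ to $G(B,S)$, and similarly for $\ol G$. Suppose that $(d)$ is a chart, and let $u\in\pi_0G^1$ be the class of $d$. By (R3), multiplication by $u$ corresponds to the inclusions $\Fil_{n-1}\to\Fil_n$. So (R1) gives
\begin{equation}\label{eq:u}
G(B,S)/u\simeq\Lambda(B/d,S),\qquad G(B,S)[u^{-1}]\simeq\ol G(B,S).
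\end{equation}
Write $u_k$ for the class of $d_k$.

(a) By \eqref{eq:u}, we have $G(U^0)=\F_p[u_0]$, and $G(U^s)/u_0$ is a divided power algebra over $\F_p$ on $s$ generators. Hence $G^m(U^s)$ is a discrete vector space of dimension
\[
\binom{m+s}{m}=\sum_i\binom si\binom mi .
\]
By the Dold--Kan decomposition, the normalized complex of $G^m(U^\bullet)$ has dimension $\binom mi$ in cosimplicial degree $i$. In particular it has finite length, and $K^m=\Tot G^m(U^\bullet)$ is perfect.

Let $Y$ be one of the pairs $Y^r$. For a vertex $k\colon[0]\to[s]$, consider the map
\begin{equation}\label{eq:kunneth}
G(Y\otimes U^0)\otimes_{G(U^0)}G(U^s)\longrightarrow G(Y\otimes U^s).
\end{equation}
Use the chart $(d_0)$ in level $0$ and the chart $(d_k)$ in level $s$. By \eqref{eq:u}, the reduction of \eqref{eq:kunneth} modulo $u_k$ is the map $\Lambda(Y)\otimes_{\F_p}\Lambda(V)\to\Lambda(Y\otimes V)$, where $V=(\Z[z_l:l\neq k],\Z)$. This is an equivalence by the K\"unneth formula for forms. All weights are nonnegative, so \eqref{eq:kunneth} is an equivalence by induction on the weight.

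Put $Q^s(Y)=G(Y\otimes U^s)\otimes_{G(U^s)}\F_p$. By \eqref{eq:kunneth}, each vertex induces an equivalence $Q^0(Y)\to Q^s(Y)$. Hence so does the codegeneracy $[s]\to[0]$. This gives an equivalence
\[
Q^s(Y)\xrightarrow{\ \sim\ }Q^0(Y)=G(Y\otimes U^0)/u_0\simeq\Lambda(Y),
\]
which is natural in $Y$, and also in $[s]$ because $[0]$ is a final object.

Now filter $G(X^\bullet)$ by the objects $G(X^\bullet)\otimes_{G(U^\bullet)}G^{\geq m}(U^\bullet)$, where $G^{\geq m}$ is the ideal of elements of weight at least $m$. In weight $n$ this filtration vanishes for $m>n$, and its quotients are the cosimplicial $A$-modules
\[
G^m(U^\bullet)\otimes_{\F_p}\Lambda^{n-m}(Y^\bullet).
\]
Their totalizations can be computed one cosimplicial variable at a time. The first factor is termwise finite-dimensional and has a normalized complex of finite length. The second has totalization $\Lambda^{n-m}(X)$ by Lemma~\ref{lem:forms}. This proves (a).

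(b) In the initial prism of $U^1$ we have $d_1=wd_0$ for a unit $w$, and
\[
\delta(d_1)=\varphi_\Delta(w)\delta(d_0)+\delta(w)d_0^p .
\]
By \eqref{eq:delta}, the elements $\delta(d_0)$ and $\delta(d_1)$ have the same invertible image in $\ol\Delta$. So $\varphi_\Delta(w)$ maps to $1$ in $\ol\Delta$, and $w^p=1$ in $\ol\Delta/p$. Thus $u_0^p=u_1^p$ in $\ol G^p(U^1)$. The same holds in $G^p(U^1)$, which injects into $\ol G^p(U^1)$ because $\ol\Delta/\Fil_p$ is $p$-torsion-free. Therefore $u_0^p$ defines a class in $\pi_0K^p$. Let $\theta$ be its image under the map induced by $U^\bullet\to X^\bullet$, which is natural in $X$.

In each cosimplicial degree $\theta$ acts as $u_0^p$, so $G(X^\bullet)[\theta^{-1}]\simeq\ol G(X^\bullet)$ by \eqref{eq:u}. Totalization commutes with filtered colimits of objects concentrated in degrees $\leq1$, and (b) follows.
\end{proof}

\begin{definition}[Prismatic cohomology of $\delta$-pairs]
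Let $X=(A,R)\mapsto\Pk(X)=\Pk_{R/A}$ be the left Kan extension of $T$ from free pairs to animated $\delta$-pairs, formed in $\C$. It preserves sifted colimits. So does $X\mapsto\underline A$, and hence $\Pk_{R/A}$ is naturally an object of $\C_A$.
\end{definition}

\begin{corollary}\label{cor:structure}
The equivalences \eqref{eq:twist} and both parts of Proposition~\ref{prop:structure} hold for $\Pk(X)$, for every animated $\delta$-pair $X$. If $X$ is quasisyntomic, the canonical map $\Pk(X)\to T(X)$ is an equivalence.
\end{corollary}

\begin{proof}
Graded pieces modulo $p$, the functors $K^m\otimes\Lambda^{n-m}$, and inversion of $\theta$ all commute with sifted colimits. This proves the first claim. For quasisyntomic $X$, the map $G^n\Pk(X)\to G^nT(X)$ respects the finite filtrations and is an equivalence on their quotients. Inverting $\theta$ shows that the map on $\ol G$ is an equivalence as well. Now apply \eqref{eq:twist} and Lemma~\ref{lem:package}.
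\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts {\rm(1)} and {\rm(4)--(8)}]
Part (4) holds by definition. For the other parts we use Corollary~\ref{cor:structure}.

\emph{Parts (1) and (8).} Suppose that a map $(A,R)\to(A',R')$ satisfies
\[
R/p\simeq R'/p\qquad\text{and}\qquad L_{A'/A}\otimes_{A'}R'/p=0.
\]
Then it is an equivalence on $\Lambda$, hence on $G$, on $\ol G$, and on $\Pk$. If $A'=A[\Sigma^{-1}]^\wedge_p$, then $L_{A'/A}/p=0$. This also holds if $A\to A'$ is relatively perfect, since the relative Frobenius modulo $p$ then induces a map of cotangent complexes which is both zero and an equivalence. If $A'=A^\wedge_{(p,K)}$, then $A\to A'$ is an equivalence after base change to the Koszul algebra on $p$ and generators of $K$. The map $A\to R/p$ factors through this algebra, so the condition holds again. (In both cases of (1), the $\delta$-structure extends because $A\to W_2(A')$ factors uniquely through $A'$; compare \cite[Rem.~2.16, Lem.~2.18]{BS}.)

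\emph{Part (7).} The functors $\Lambda^n$ commute with base change in $A$. Hence so do $G$ and $\ol G=G[\theta^{-1}]$. Equivalences of completed filtered objects are detected on graded pieces modulo $p$.

\emph{Parts (5) and (6).} Let $(A,R)\to(A',R')$ be a map with $R/p\to R'/p$ faithfully flat. The complexes $K^m$ are perfect, so Lemma~\ref{lem:forms} shows that $G$ satisfies descent along it. Thus
\begin{equation}\label{eq:Ndescent}
\text{$N$ satisfies descent along every such map.}
\end{equation}
For a cover as in (5) or (6), the $p$-completed terms of the \v Cech nerve are bounded by $p$-complete flatness, and they are quasisyntomic pairs by the transitivity triangle. By (1) and Construction~\ref{con:T}, the values of $G$ on the nerve lie in degrees $\leq1$. So inverting $\theta$ commutes with the totalization. Therefore $\ol G$, and with it $\Pk$, satisfies descent.
\end{proof}

\section{Comparison theorems}\label{sec:comparison}

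\subsection{The relative theory}

\begin{proposition}\label{prop:relative}
Let $(A,I,R)$ be a prismatic triple such that $A$ and $R$ are bounded and $L_{R/\ol A}$ has $p$-complete Tor-amplitude in $[0,1]$. Then there is an equivalence $\Prel(A,I,R)\simeq T(A,R)$, natural in the triple. If $X$ is a bounded quasiregular pair, the coaugmentation $E(X)\to T(X)$ is an equivalence.
\end{proposition}

\begin{proof}
The pair $X=(A,R)$ is quasisyntomic because $L_{\ol A/A}=I/I^2[1]$. Consider $X^\bullet=(A^\bullet,R)$. The ring $\ol A{}^s=A^s/IA^s$ is a polynomial $\ol A$-algebra surjecting onto $R$, so $IA^s$ is a chart of $X^s$. These charts are compatible with the cosimplicial maps. Corollary~\ref{cor:E} thus gives a natural map
\[
\Prel(A,I,R)\longrightarrow\Tot\Prel(A^\bullet,IA^\bullet,R)=\Tot E(X^\bullet)=T(X).
\]
By (R1) and Lemma~\ref{lem:forms}, applied to $(\ol A,R)\to(\ol A{}^0,R)$, each functor $\Fil_m\ol\Delta\{n\}/p$ takes this coaugmented diagram of triples to a limit diagram. Taking $m=n$ shows, by (R3), that the map is an equivalence on $G^n$. All terms lie in degrees $\leq1$, so we may pass to the colimit over $m$ and get the same for $\ol G^n$. If $I$ is a chart of $X$, the displayed map is the coaugmentation.
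\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(2)}]
Consider $\Prel$ and $\Pk$ as functors on prismatic triples with $A$ bounded. By Proposition~\ref{prop:relative} and Corollary~\ref{cor:structure}, they agree on the full subcategory where $R$ is a finitely generated polynomial $\ol A$-algebra. We claim that both are left Kan extended from it. Among such triples mapping to $(A,I,R)$, those with base $(A,I)$ are cofinal, since base change is left adjoint to their inclusion. So it suffices that both functors preserve sifted colimits in $R$. For $\Prel$ this follows from (R1) and (R3), and for $\Pk$ it follows from (4).
\end{proof}

\subsection{The absolute theory}

Bhatt and Lurie attach to a ring $R$ the complete filtered graded rings $\Prism_R^{[\star]}\{\star\}$ and $\mathrm N^{\geq\star}\wh\Prism_R\{\star\}$, a filtered Frobenius, and the completion map $c'\colon\Prism_R\{\star\}\to\wh\Prism_R\{\star\}$. These form a package, except that $c'$ is given only in filtration degree zero. We use the following properties from \cite[\S\S4.4--4.5, 5.5--5.7]{BL}.
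\begin{enumerate}[label=(A\arabic*)]
\item The graded pieces modulo $p$ preserve sifted colimits of animated rings and are invariant under $p$-completion.
\item The data satisfy quasisyntomic descent on quasisyntomic rings.
\item For a perfect prism $(B,I)$ and a $B/I$-algebra $R$, they agree with $\Prel(B,I,R)$; see in particular \cite[Prop.~4.4.12, Thm.~5.6.2]{BL}. If $R$ is quasiregular semiperfectoid, with initial prism $(\Delta,J)$, the resulting isomorphism $\Prism_R^{[n]}\{j\}\cong J^n\Delta\{j\}$ is independent of $B$ and natural in $R$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(3)}]
By (8) we may replace $A$ by $\Z$.

Let $S$ be quasiregular semiperfectoid. A map from a perfectoid ring to $S$ makes $W(S^\flat)$ into a perfect prism, whose ideal is a chart of $(W(S^\flat),S)$ by \cite[Lem.~4.25]{BMS}. The initial prism $\Delta$ of this pair is that of $S$ \cite[Prop.~7.10]{BS}. By (8), Corollary~\ref{cor:structure}, and Proposition~\ref{prop:relative}, we have
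\[
\Pk_{S/\Z}\simeq\Pk_{S/W(S^\flat)}\simeq E(W(S^\flat),S)\subseteq P(\Delta),
\]
naturally in $S$. By (A3), the absolute theory is the same subobject of $P(\Delta)$, and it too is embedded naturally, through its Frobenius. Unfolding with (5), (A2), and \cite[Prop.~4.31]{BMS} identifies the two theories on rings with quasisyntomic $p$-completion. These include polynomial rings. By (4) and (A1), the identification of $(H,N,\varphi)$ extends uniquely to all rings.

It remains to extend the homotopy between $c,c'\colon H^0\{\star\}\to N^0\{\star\}$ to all rings. We suppress the grading. Let $O^\bullet$ be the \v Cech nerve of $\Z\to\Z[p^{1/p^\infty}]$. By \eqref{eq:Ndescent} we have $N^0(R)\simeq\Tot N^0(R\otimes O^\bullet)$. So it suffices to identify $c$ with $c'$ on $R\otimes O^s$, naturally in $R$ and $[s]$.

Let $H'(R,s)$ be the left Kan extension of $R\mapsto H^0(R\otimes O^s)$ from polynomial rings, formed in graded $\mathbf E_\infty$-rings without any completion. The two maps are already naturally identified on $H'(R,s)$. Let $d$ generate the ideal of the initial prism of $O^s$. By (A3), the Hodge--Tate filtration of an $O^s$-algebra is the $d$-adic one, so $H^0(R\otimes O^s)$ is the $(p,d)$-completion of $H'(R,s)$. The ring $N^0(R\otimes O^s)$ is $(p,c(d))$-complete, since $c(d)$ vanishes in $G^0$. By the universal property of completion, the space of extensions of the homotopy is contractible. The extensions are therefore natural in $R$ and $[s]$.
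\end{proof}

\section{Uniqueness}\label{sec:unique}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $(A,R)\mapsto F(A,R)\in\C_A$ be a functor on bounded $\delta$-pairs which satisfies {\rm(1), (2), (4)}, and {\rm(6)}. Then $F\simeq\Pk$.
\end{proposition}

\begin{proof}
Let $X$ be a free pair, let $Y$ be one of the pairs $X^s$ of Construction~\ref{con:T}, and let $\Delta$ be the initial prism of $Y$. Both $\ol\Delta$ and $\Delta$ are $p$-torsion-free, so $(\Delta,\ol\Delta)$ is a bounded pair. By Lemma~\ref{lem:initial} and (2), there is a map
\[
F(Y)\longrightarrow F(\Delta,\ol\Delta)\simeq P(\Delta),
\]
natural in $Y$. Choose a chart $(d_k)$ of $Y$. Applying (1) with $K=(d_k)$ and then (2) identifies this map with $\iota$. So $F(Y)$ is strict and maps isomorphically onto the subpackage $E(Y)$. The map itself did not depend on the chart, and therefore $F(X^\bullet)\cong E(X^\bullet)$ as cosimplicial packages, naturally in $X$.

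The map $A\to A[R][z]$ is a quasismooth cover. By (6), and by (1) if one requires $R$ to be $p$-complete in (6), we get
\[
F(X)\simeq\Tot F(X^\bullet)\simeq\Tot E(X^\bullet)=T(X),
\]
naturally in the free pair $X$ and compatibly with the maps from $\underline A$. Property (4) extends this equivalence to all bounded pairs.
\end{proof}

\begin{remark}
For the pairs used in this proof, $\gr N$ is $p$-torsion-free. The graded pieces of $\scp(N)$ are sums of the objects $(N^{pa}/N^{p(a+1)})/p$, so they are discrete and $\scp(N)$ is strict. The filtered map $c$ is then determined by its part in filtration degree zero. Uniqueness therefore holds even if (2) is assumed only for the structures (a)--(d) of the introduction.
\end{remark}

\begin{thebibliography}{AKN2}
\small
\bibitem[AKN]{AKN} B.~Antieau, A.~Krause, and T.~Nikolaus, \emph{Prismatic cohomology relative to $\delta$-rings}, arXiv:2310.12770.
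\bibitem[AKN2]{AKN2} B.~Antieau, A.~Krause, and T.~Nikolaus, \emph{On the $K$-theory of $\Z/p^n$}, arXiv:2405.04329.
\bibitem[ALB]{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi \textbf{11} (2023), arXiv:1907.10525.
\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BL2]{BL2} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.
\bibitem[BM]{BM} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi \textbf{11} (2023), arXiv:2202.04818.
\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.
\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.
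\bibitem[KN]{KN} A.~Krause and T.~Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. \textbf{158} (2022).
\bibitem[LM]{LM} D.~Lahoti and D.~Manam, \emph{Cohomology theories in the moduli of ring stacks}, arXiv:2510.09582.
\bibitem[LW]{LW} R.~Liu and G.~Wang, \emph{Topological cyclic homology of local fields}, Invent. Math. \textbf{230} (2022), arXiv:2012.15014.
\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.
\end{thebibliography}

\end{document}
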